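\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Covolumes for Fuchsian buildings and Davis complexes]{The covolumes of lattices for Fuchsian buildings and Davis complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of covolumes of lattices in the automorphism group of a Davis complex, whenever this automorphism group is nondiscrete. Every positive real number is the covolume of a nonuniform lattice, and the uniform covolumes form an explicit dense set of rationals. We use a gluing construction along walls and congruence subgroups of Coxeter groups. The result applies to all of Haglund's locally reflexive Fuchsian buildings with trivial holonomy.
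\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. Let $X$ be its Davis complex, cellulated so that the $1$--skeleton is the Cayley graph~\cite{D}. The group $G=\Aut(X)$ is locally compact, and we give it the Haar measure $\mu$ for which vertex stabilisers have measure $1$. A \emph{lattice} is a discrete subgroup $\G$ whose \emph{covolume} $\mu(\G\bs G)$ is finite. It is \emph{uniform} when it is cocompact. Our motivating examples are Fuchsian buildings: for $k\geq4$ even and $\Delta$ the building of a finite Chevalley group of rank $2$, Haglund's locally reflexive building with trivial holonomy, $k$--gonal faces and links $\Delta$ is a Davis complex. We denote it by $X(k,\Delta)$.

Put $\lk(s)=\{t\in S: t\neq s,\ m_{st}<\infty\}$. Let $A$ be the group of permutations of $S$ preserving the Coxeter matrix, let $U_s\leq A$ be the pointwise stabiliser of $\{s\}\cup\lk(s)$, and put
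\[ N=\prod_{s\in S}|U_s|. \]
The group $G$ is nondiscrete exactly when $N>1$ (Haglund--Paulin~\cite{HP}; White~\cite{W}).

The set of covolumes is known for regular trees (Bass--Lubotzky~\cite{BL}; Levich and Rosenberg~\cite{R}), and was studied for right-angled buildings by Thomas~\cite{T2}. For $k$ divisible by $4$, Thomas~\cite{T3} found one nonuniform lattice for $X(k,\Delta)$, and uniform lattices whose covolumes converge to its covolume. In~\cite{T4} she extended this to Davis complexes with two suitable elements of $A$ and a ``halvability'' condition. Sercombe~\cite{Sc} obtained nondiscreteness of the set of uniform covolumes for certain systems with at least three free generators, and reports that White found lattices of arbitrarily small covolume for another class of Davis complexes. Sercombe asked whether the set of uniform covolumes is nondiscrete whenever $G$ is. Restrictions on denominators were given in~\cite{T1}, and the general covolume problem is posed by Farb--Hruska--Thomas~\cite{FHT}.

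We solve this problem for every Davis complex with nondiscrete automorphism group.

\begin{theorem}\label{t:main}
Suppose $N>1$.
\begin{enumerate}
\item The covolumes of uniform lattices in $G$ are exactly the numbers $a/(|A|N^n)$, where $a$ and $n$ are positive integers.
\item Every real number $v>0$ is the covolume of uncountably many pairwise incommensurable nonuniform lattices in $G$, none of them finitely generated.
\item There is an infinite strictly ascending chain of uniform lattices in $G$.
\end{enumerate}
\end{theorem}

The uniform covolumes are thus dense in $(0,\infty)$, which answers Sercombe's question. All three statements fail when $N=1$.

\begin{corollary}\label{c:building}
For every even $k\geq4$ and every $\Delta$, the conclusions of Theorem~\ref{t:main} hold for $X(k,\Delta)$, with $A=\Aut(\Delta)$. If $\Delta$ is the building of the Desarguesian projective plane of order $q=p^e$, with $p$ prime, the uniform covolumes are the positive elements of
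\[ \frac{1}{e(q+1)(q^2+q+1)}\,\Z\Big[\frac1{q(q-1)}\Big]. \]
\end{corollary}

For the Fano plane, for instance, they are the numbers $a/(21\cdot2^n)$. We allow lattices to act with inversions, so the factor $k$ which appears in~\cite{T1} for lattices without inversions is absent here.

Several ingredients of the proof come from earlier work. Enlarging finite kernels along a ray is the method of~\cite{BL} and~\cite{T3}, the use of a cyclic shift to make an action faithful goes back to the towers of Bass--Kulkarni~\cite{BK}, and growth invariants for nonuniform lattices are due to Farb--Hruska~\cite{FH}. The main new step is Proposition~\ref{p:pieces}. It finds embedded walls, all with conjugate stabilisers, in quotients of $X$ which retain prescribed Sylow subgroups.

\section{Preliminaries}\label{s:prelim}

The vertex set of $X$ is $W$. For any group $\G$ acting on $X$ with finite vertex stabilisers, faithfully or not, put
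\[ \vol(\G)=\sum_{w\in\G\bs W}\frac1{|\G_w|}. \]

\begin{proposition}[Serre~\cite{Se1}; see also~{\cite[Section~2]{T3}}]\label{p:serre}
A subgroup $\G\leq G$ is discrete if and only if its vertex stabilisers are finite. In that case $\mu(\G\bs G)=\vol(\G)$, and $\G$ is a uniform lattice if and only if $\G\bs W$ is finite.
\end{proposition}

We will describe automorphisms by their local actions. Let $\Omega$ be a right $W$--set. A \emph{symmetry} of $\Omega$ is a permutation $g$, together with a \emph{local action} $\sigma(g,\omega)\in A$ at each $\omega\in\Omega$, such that
\begin{equation}\label{e:sym}
g(\omega s)=g(\omega)\,\sigma(g,\omega)(s)\quad\text{and}\quad \sigma(g,\omega)^{-1}\sigma(g,\omega s)\in U_s
\end{equation}
for all $s\in S$. Symmetries compose by $\sigma(gg',\omega)=\sigma(g,g'\omega)\sigma(g',\omega)$. We say that $g$ \emph{acts trivially} on a subset if it fixes each point of the subset with trivial local action.

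The group $G$ is the group of symmetries of $\Omega=W$. Indeed, an automorphism of $X$ permutes the edge labels at each vertex. It preserves the $m_{st}$, as the $2$--cells are $2m_{st}$--gons, and the permutations at the two ends of an $s$--edge agree on the labels of every $2$--cell containing that edge. Conversely, a symmetry permutes the cosets $wW_J$ with $W_J=\langle J\rangle$ finite, $J\subset S$, and these are the cells of $X$. The symmetries with constant local action form the lattice $\La=W\rtimes A$, of covolume $1/|A|$.

The first lemma is a variant of the restriction in~\cite{T1}.

\begin{lemma}\label{l:upper}
The covolume of a uniform lattice $\G\leq G$ has the form $a/(|A|N^n)$.
\end{lemma}

\begin{proof}
It suffices to show that every prime $\ell$ dividing the order of the kernel of $\sigma(\cdot,w):\G_w\to A$ divides $N$. Let $g$ be an element of order $\ell$ in this kernel. As $g\neq1$, it acts trivially at some vertex $y$ but not at some neighbour $ys$. Then $g$ fixes $ys$, and $\sigma(g,ys)$ is an element of $U_s$ of order $\ell$.
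\end{proof}

\begin{lemma}\label{l:lift}
Let $F$ act by symmetries on a $W$--set $\Omega$, with finite point stabilisers and transitively on the set of $W$--orbits. Let $F_0$ be the stabiliser of an orbit $\omega_0W$. Then there is a group $\G$, surjecting onto $F_0$ and acting on $X$, and a bijection $\G\bs W\to F\bs\Omega$ preserving the orders of stabilisers. The action of $\G$ is faithful if no nontrivial element of $F$ acts trivially on $\omega_0W$.
\end{lemma}

\begin{proof}
Put $\rho(w)=\omega_0w$. Let $\G$ be the group of pairs $(f,g)\in F_0\times G$ such that $\rho g=f\rho$ and $\sigma(g,w)=\sigma(f,\rho(w))$ for all $w$. If $f\rho(w)=\rho(w')$, there is exactly one pair $(f,g)$ with $gw=w'$. For~\eqref{e:sym} dictates $g$ along paths from $w$, and the result is independent of the path because, around a relation $(st)^{m_{st}}$, the local action of $f$ is constant on $\{s,t\}$. The corresponding lift of $f^{-1}$ is inverse to $g$. All the assertions follow.
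\end{proof}

We next define walls. A \emph{half-edge} is a pair $(w,s)\in W\times S$. Put $E_s=W_{\lk(s)}\times\{s\}$. A \emph{wall of type $s$} is a set of half-edges $wE_s$, with $w\in W$, and its \emph{vertices} are the elements of $wW_{\lk(s)}$. These are not the fixed sets of reflections. They are the edges of the Bass--Serre tree of the splitting
\begin{equation}\label{e:split}
W=W_{S-\{s\}}*_{W_{\lk(s)}}W_{\lk(s)\cup\{s\}}.
\end{equation}
The group $\La$ permutes the walls, and two walls of the same type with a common vertex are equal.

If $\cE$ is a union of walls, with indicator function $1_\cE$, there is a function $h_\cE:W\to\Z$, unique up to a constant, with
\[ h_\cE(ws)-h_\cE(w)=1_\cE(w,s)-1_\cE(ws,s). \]
Indeed, the right side sums to zero around each $2$--cell, since the two $s$--half-edges at the ends of a $t$--edge of an $\{s,t\}$--cell lie in the same wall and are counted with opposite signs. If a group $H$ acts on $X$ through $\La$ and $E$ is a wall, then
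\[ \phi^H_E(\gamma)=h_{HE}(\gamma w)-h_{HE}(w) \]
is independent of $w$. This defines the \emph{crossing homomorphism} $\phi_E^H:H\to\Z$.

Finally, we recall why Corollary~\ref{c:building} follows from Theorem~\ref{t:main}. Let $S$ be the vertex set of $\Delta$, with $m_{st}=k/2$ for adjacent vertices and $m_{st}=\infty$ for other distinct vertices. Then $X$ is a simply connected polygonal complex with $k$--gonal faces and links $\Delta$. The element $wsw^{-1}$ is a reflection along the edge $\{w,ws\}$, and the product of these reflections around a face is trivial. So, by Haglund's uniqueness theorem (\cite{H1,H2}; see~\cite[Theorem~2.3]{T3}), $X=X(k,\Delta)$. The group $U_s$ contains the unipotent radical of the parabolic subgroup fixing $s$, hence $N>1$. For the projective plane, $|A|=2eq^3(q^2-1)(q^3-1)$, and $U_s$ is a group of perspectivities of order $q^2(q-1)$.

\section{Construction of lattices}\label{s:construction}

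\subsection{Gluing}

A \emph{piece} is a group $H$ with a homomorphism $H\to\La$ whose kernel is finite and central, together with finitely many walls, called \emph{ports}, such that:
\begin{itemize}
\item[(P1)] if $H$--translates of two ports have a common vertex, then the two ports are the same and the translates are equal; and
\item[(P2)] the crossing homomorphisms of the ports are linearly independent.
\end{itemize}
Forgetting some ports of a piece gives a piece, as does taking the direct product with a finite abelian group acting trivially. A \emph{matching} from a port $P$ of $H$ to a port $P'$ of $H'$ consists of an isomorphism of stabilisers $\theta_P:H_P\to H'_{P'}$ and an element $g_P\in\La$ with $g_PP=P'$, such that $g_P\gamma w=\theta_P(\gamma)g_Pw$ for all $\gamma\in H_P$ and all vertices $w$ of $P$.

\begin{proposition}\label{p:glue}
Let $(H_i)_{i\in I}$ be pieces, with kernels $K_i$. Let $P\mapsto P'$ be a permutation of the set of all their ports, with a matching from $P$ to $P'$ for each $P$. Let $D$ be the graph on $I$ with an edge from $i$ to $j$ for each port $P$ of $H_i$ such that $P'$ is a port of $H_j$. If $D$ is connected, there is a group $\G$ acting on $X$ such that:
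\begin{enumerate}
\item[(a)] there is a bijection $\G\bs W\to\bigsqcup_i H_i\bs W$ preserving the orders of stabilisers, so that $\vol(\G)=\sum_i\vol(H_i)$;
\item[(b)] $\G$ surjects onto the free group $\pi_1(D)$; and
\item[(c)] if the action is not faithful, there are nonempty sets $C_i\subset K_i-\{1\}$ with $\theta_P(C_i)\subset C_j$ for each edge $P$ from $i$ to $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups $H_i$ and the maps $\theta_P$ form a graph of groups over $D$. Let $F$ be its fundamental group and $T$ its Bass--Serre tree~\cite{Se2}. There are elements $\xi_P\in F$ with $\xi_P^{-1}\gamma\xi_P=\theta_P(\gamma)$. The group $F$ acts on $\bigsqcup_iF\times_{H_i}X$, which is a disjoint union of copies $X_v$ of $X$, one for each vertex $v$ of $T$. Let $\Omega$ be the vertex set of this union. Define a permutation $\tau$ of its half-edges by
\[ \tau[f,e]=[f\xi_P,g_Pe]\qquad(f\in F,\ e\in P), \]
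with $\tau$ fixing every half-edge outside the translates of the ports. By (P1) and the definition of a matching, $\tau$ is well defined. It commutes with $F$.

Each $X_v$ has a labelling of its edges by $S$, well defined up to $A$. Each edge of $T$, from $v$ to $v'$, corresponds to one translate of a port in $X_v$, and on this wall $\tau$ is the restriction of an isomorphism $X_v\to X_{v'}$ which preserves labels up to $A$. As $T$ is a tree, we may choose the labellings so that these isomorphisms preserve labels. Then $\Omega$ is a free $W$--set on which $F$ acts by symmetries, and $\tau(\omega,s)=(\tau_s\omega,s)$ for permutations $\tau_s$ of $\Omega$. The permutation $\tau_s$ commutes with $W_{\lk(s)}$, and by (P1) the $\tau_s$ have pairwise disjoint supports. Define
\[ (\tau_s\omega)*s=\tau_s(\omega s). \]
If $m_{st}<\infty$, then $\tau_s\tau_t$ conjugates the old actions of both $s$ and $t$ to the new ones. Hence $*$ is an action of $W$ on $\Omega$.

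We check that $F$ acts by symmetries for $*$, with the same local actions. An element $f\in F$ commutes with $\tau$ and with the involution $\iota(\omega,s)=(\omega s,s)$. So it commutes with $\tau\iota\tau^{-1}:(\omega,s)\mapsto(\omega*s,s)$, which is the first condition in~\eqref{e:sym}. For the second, it suffices to show that $\sigma(f,\tau_s\omega)$ and $\sigma(f,\omega)$ agree on $\{s\}\cup\lk(s)$. Put $s'=\sigma(f,\omega)(s)$. They agree on $s$, and $f\tau_s\omega=\tau_{s'}f\omega$, because $f\tau=\tau f$. If $t\in\lk(s)$ and $t'=\sigma(f,\omega)(t)$, then
\[ f((\tau_s\omega)t)=f\tau_s(\omega t)=\tau_{s'}f(\omega t)=\tau_{s'}((f\omega)t')=(f\tau_s\omega)t', \]
so they also agree on $t$.

\smallskip
\emph{Claim. Let $\eta:\Omega\to\Z$ be constant on $*$--orbits and invariant under the stabiliser $F_v$ of $X_v$. Then $\eta$ takes a single value on the vertices $\omega$ of $X_v$ and all their images $\tau_s\omega$.}
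\smallskip

For $\omega\in X_v$ put $c(\omega,s)=\eta(\tau_s\omega)-\eta(\omega)$. If $\omega$ is a vertex of a translate of a port of type $s$, and $t\in\lk(s)$, then $\tau_t$ fixes $\omega$ and $\omega t$, so $\omega*t=\omega t$. Thus $\eta$ is constant on the vertices of each translate of a port. It follows that $c$ takes a constant value $c_P$ on the $F_v$--orbit of each port $P$ of $X_v$, and vanishes elsewhere. Since $\tau_s\omega$ and $\tau_s(\omega s)$ lie in the same $*$--orbit,
\[ \eta(\omega s)-\eta(\omega)=c(\omega,s)-c(\omega s,s). \]
So on $X_v$ we have $\eta=\sum_Pc_Ph_{F_vP}$, up to a constant. Invariance of $\eta$ gives $\sum_Pc_P\phi^{F_v}_P=0$, and by (P2) all the $c_P$ vanish. This proves the claim.

Let $F^0$ be the subgroup generated by all the $F_v$, so that $F/F^0=\pi_1(D)$. By the claim and connectedness of $T$, the indicator function of an $F^0$--invariant union of $*$--orbits is constant. Hence $F^0$ is transitive on the $*$--orbits, and the stabiliser in $F$ of a $*$--orbit surjects onto $\pi_1(D)$. Lemma~\ref{l:lift} now gives a group $\G$ satisfying (a) and (b).

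For (c), write $X_i$ for the copy $[1,X]$ stabilised by $H_i$. Let $C_i$ be the set of nontrivial elements of $F$ which act trivially on some $*$--orbit meeting $X_i$. If $\G$ is not faithful, each $C_i$ is nonempty, as $F$ is transitive on $*$--orbits. Let $z\in C_i$. Then $z\in H_i$, and $z\in K_i$, since an element of $\La$ acting trivially at one vertex is trivial. Let $\eta$ be the indicator function of the union of the $*$--orbits on which $z$ acts trivially. As $z$ is central in $H_i$, the function $\eta$ is $H_i$--invariant. By the claim, $\eta=1$ on the vertices of $\tau[1,P]=[\xi_P,P']$. Therefore $\theta_P(z)=\xi_P^{-1}z\xi_P$ lies in $C_j$.
\end{proof}

\subsection{Existence of pieces}

Until Section~\ref{ss:general}, we assume that $(W,S)$ is irreducible and $N>1$. For each prime $q$ dividing $N$, choose $s_q\in S$ and $\alpha_q\in U_{s_q}$ of order $q$. Fix one such prime $p$, put $s=s_p$, and fix distinct generators $t,t'$ moved by $\alpha_p$. Thus $m_{st}=m_{st'}=\infty$.

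\begin{proposition}\label{p:pieces}
There is a normal subgroup $\La_2$ of finite index in $\La$ with the following properties. For $\La_2\leq H\leq\La$, call a port $P$ of $H$ \emph{plain} if it has type $s$ and $H_P=(\La_2)_P$.
\begin{enumerate}
\item[(a)] If $[H:\La_2]$ is prime to $p$, then $H$ is a piece with one plain port.
\item[(b)] For each prime $q$ dividing $N$, the group $\Theta_q=\La_2\langle\alpha_q\rangle$ contains $\La_2$ with index $q$. It is a piece with two ports: a plain port, and the \emph{special port} $E_{s_q}$, whose stabiliser is $(\La_2)_{E_{s_q}}\times\langle\alpha_q\rangle$.
\end{enumerate}
\end{proposition}

We will obtain $\La_2$ from a chain $\La\geq\La_0\geq\La_1\geq\La_2$ of normal subgroups. Consider the graph on $S$ in which $r$ and $r'$ are joined when $m_{rr'}=\infty$. Let $S^*$ be the union of its components with at least three vertices, let $A_0\lhd A$ be the pointwise stabiliser of $S^*$, and put $\La_0=W\rtimes A_0$. Note that $\La_0$ preserves each type of wall in $S^*$. The set $S^*$ contains $s_q$ and every generator moved by $\alpha_q$. Hence $\alpha_q$ commutes with $A_0$, and $\langle\alpha_q\rangle\cap\La_0=1$. Put
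\[ Y=\bigcup_{r\in S}W_{S-\{r\}}. \]
This set of vertices is $A$--invariant.

Once $\La_1$ is defined, we write $h_E=h_{\La_1E}$ and $\phi_E=\phi_E^{\La_1}$. For $x\in\La$ and $\gamma\in\La_1$ we then have $\phi_E(x\gamma x^{-1})=\phi_{x^{-1}E}(\gamma)$. We call $x\in\La$ \emph{admissible} if either $x\notin\La_0$, or the order of $x$ modulo $\La_1$ is divisible by a prime other than $p$.

\begin{lemma}\label{l:congruence}
There is a normal subgroup $\La_1$ of finite index in $\La$, contained in $\La_0$, such that:
\begin{enumerate}
\item[(a)] for each $u\in S^*$ there is $y_u\in W$ such that no $\La_1$--translate of $y_uE_u$ has a vertex in $Y$;
\item[(b)] if $u\in S^*$, $m_{uu'}=\infty$, $w\in W$, and $\cE$ is a union of $\La_1$--translates of $wE_u$ containing $wE_u$, then $h_\cE(w(uu')^n)>h_\cE(w)$ for all $n\geq1$; and
\item[(c)] if $x\in\La_0$ is admissible, then $\phi_{x^{-1}E}\neq\phi_E$ for some wall $E$ of type $t'$.
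\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge the Tits representation. Let $\cO$ be the ring generated by the algebraic integers $2\cos(\pi/m_{rr'})$, where $\pi/\infty=0$. Let $M$ be the free $\cO$--module with basis $e_r$ ($r\in S$) and $b_u$ ($u\in S^*$), and let $M_0$ be the span of the $e_r$. Let $A$ permute the basis, and put
\[ r\,e_{r'}=e_{r'}+2\cos(\pi/m_{rr'})\,e_r,\qquad r\,b_u=b_u+\delta_{ru}\,e_r. \]
If $r\neq r'$ and $m_{rr'}<\infty$, then over $\mathbb R$ the plane spanned by $e_r$ and $e_{r'}$ has a complement fixed by $r$ and $r'$. So these formulas define an action of $\La$. The map $y\mapsto yb_u$ from $W$ to $M$ is $\La_0$--equivariant, and is constant on each coset $yW_{S-\{u\}}$.

Given $u\in S^*$, use irreducibility to list $S$ as $r_1=u,r_2,\dots,r_n$, with each $r_i$, $i>1$, failing to commute with an earlier generator. Put $y_u=r_n\cdots r_1$. By induction on $i$, the $e_{r_i}$--coordinate of $y_ub_u$ is positive.

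The $\cO$--span of $Wb_{t'}$ contains $e_{t'}$, and if it contains $\lambda e_r$ then it contains $2\cos(\pi/m_{rr'})\lambda e_{r'}$. By irreducibility, it contains $dM_0$ for some integer $d\geq1$.

Choose $j$ so large that $p^j>4$, that $p^j$ does not divide $d$, and that no $e_r$--coordinate of any $y_ub_u$ lies in $p^j\cO$. Let $\La_1$ be the kernel of the action of $\La_0$ on $M/p^jM$. The map $y\mapsto yb_u \bmod p^j$ is then constant on the vertices of all $\La_1$--translates of any given wall $E$ of type $u'$, provided that $u\notin\lk(u')$.

(a) If $y\in W_{S-\{r\}}$, the $e_r$--coordinate of $yb_u$ is $0$. So $yb_u\not\equiv y_ub_u \pmod{p^j}$.

(b) We may assume $w=1$. For $y\in\langle u,u'\rangle$, let $\epsilon(y)$ be the $e_u$--coordinate minus the $e_{u'}$--coordinate of $y(b_u-b_{u'})$. The formulas give $\epsilon(uy)=\epsilon(u'y)=1-\epsilon(y)$. So $\epsilon(y)=1$ when $y$ has odd length, and such a $y$ is not a vertex of any $\La_1$--translate of $E_u$. Along the path $1,u,uu',\dots$, each $u$--edge ends at an element of odd length. Hence $h_\cE$ never decreases along this path, and it increases along the first edge.

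(c) The group $\La_0$ acts without inversions on the tree of the splitting~\eqref{e:split} for $t'$. Let $B$ be the quotient by $\La_1$, a finite connected graph. Then $\phi_E(\gamma)$ is the signed number of times that the loop in $B$ determined by $\gamma$ crosses the edge $\La_1E$, and $\La_1$ surjects onto $\pi_1(B)$. By (b), each edge of $B$ lies on a circuit, so all valences are at least $2$. The vectors $(st)^nb_s$, for $n=0,1,2$, have $e_s$--coordinates $0,1,4$. So the three walls $(st)^nE_{t'}$ give distinct edges of $B$ at the vertex $W_{S-\{t'\}}$. Thus the Euler characteristic $\chi(B)$ is negative.

Suppose $x\in\La_0$ and $\phi_{x^{-1}E}=\phi_E$ for all $E$ of type $t'$. Then $x$ acts trivially on $H^1(B;\mathbb Q)$. By the Lefschetz formula, its fixed subgraph $B^x$ satisfies $\chi(B^x)=\chi(B)$, and so is nonempty. On the other hand,
\[ \chi(B)-\chi(B^x)=\sum_{v\notin B^x}\Big(1-\frac{\operatorname{val}(v)}2\Big)-\frac\nu2, \]
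where $\nu$ counts the incidences of a fixed vertex with a nonfixed edge. Hence $\nu=0$ and $B^x=B$. This means that $xyb_{t'}\equiv yb_{t'}\pmod{p^j}$ for all $y\in W$. So $d(x-1)M_0\subset p^jM$, and therefore $(x-1)M_0\subset pM$. As $(x-1)M\subset M_0$, we get $(x-1)^2M\subset pM$. Thus $x$ has $p$--power order modulo $\La_1$, and is not admissible.
\end{proof}

From now on put $R=y_sW_{S-\{t'\}}$.

\begin{lemma}\label{l:separate}
Suppose $x\in\La$ is admissible and $xR$ meets $\La_1R$. Then there is a wall $E$ such that $h_E$ is constant on $R$ and constant on $xR$, and $\phi_{x^{-1}E}\neq\phi_E$.
\end{lemma}

\begin{proof}
If $x\in\La_0$, take $E$ from Lemma~\ref{l:congruence}(c). Then $h_E$ is constant on every coset of $W_{S-\{t'\}}$, and $R$ and $xR$ are such cosets.

Otherwise, the image $\beta\in A$ of $x^{-1}$ moves some $u\in S^*$. There is a generator $u'\neq\beta(u)$ with $m_{uu'}=\infty$. For if not, $u$ and $\beta(u)$ would be adjacent vertices of valence one in the graph defining $S^*$, and would form a component with two vertices. Choose $\gamma\in\La_1$ and $w\in R\cap\gamma xR$. Then $R\cup\gamma xR\subset wY$. Put $y=wy_u$ and $E=yE_u$. By Lemma~\ref{l:congruence}(a), no $\La_1$--translate of $E$ has a vertex in $R$ or $xR$, so $h_E$ is constant on each of these connected sets. Choose $n\geq1$ with $\delta=y(uu')^ny^{-1}\in\La_1$. Then $\phi_E(\delta)>0$ by Lemma~\ref{l:congruence}(b). But $\phi_{x^{-1}E}(\delta)=0$, since the walls in $\La_1x^{-1}E$ have type $\beta(u)\notin\{u,u'\}$.
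\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pieces}]
There are finitely many $\La_1$--orbits of walls, hence finitely many homomorphisms $\phi_E$. Choose $c$ so large that each nonzero difference $\phi_{E'}-\phi_E$ takes more than $[\La:\La_1]$ values modulo $p^c$. Put
\[ \La_2=\{\gamma\in\La_1:\phi_E(\gamma)\equiv0\ (\mathrm{mod}\ p^c)\text{ for all walls }E\}. \]
This is normal in $\La$, and $\La_1/\La_2$ is a finite $p$--group. Let $H$ be a group as in (a), or one of the groups $\Theta_q$. In either case, every element of $H-\La_2$ is admissible. In particular $H\cap\La_1=\La_2$, so $[H:\La_2]\leq[\La:\La_1]$.

Let $x\in H-\La_2$. Call $\gamma\in\La_1$ \emph{bad for $x$} if $\La_2x\gamma R$ meets $\gamma R$. This depends only on the classes of $x$ and $\gamma$ modulo $\La_2$. If some $\gamma$ is bad for $x$, then Lemma~\ref{l:separate} provides a wall $E$. Whenever $\delta x\gamma w=\gamma w'$, with $\delta\in\La_2$ and $w,w'\in R$, applying $h_E$ gives
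\[ \phi_{x^{-1}E}(\gamma)-\phi_E(\gamma)\equiv h_E(w')-h_E(xw)\pmod{p^c}. \]
The right side does not depend on $w$ or $w'$. By the choice of $c$, the proportion of $\La_1/\La_2$ which is bad for $x$ is less than $1/[\La:\La_1]$. So some $\gamma\in\La_1$ is bad for no $x$. That is,
\begin{equation}\label{e:free}
x\gamma R\cap\gamma R=\emptyset\qquad\text{for all }x\in H-\La_2.
\end{equation}

Let $w$ be the vertex $\gamma\cdot y_s$, and put $P=\gamma y_sE_s=wE_s$. The vertices of $P$ lie in $\gamma R=wW_{S-\{t'\}}$. By~\eqref{e:free}, only $\La_2$--translates of $P$ can have a vertex in $\gamma R$, and these have type $s$. So $P$ satisfies (P1), and $H_P=(\La_2)_P$. The path $w,ws,wst,\dots$ stays in $\gamma R$, so Lemma~\ref{l:congruence}(b) shows that $\phi^H_P$ is positive on any power $w(st)^nw^{-1}\in\La_2$ with $n\geq1$. This proves (a).

Now let $H=\Theta_q$ and $E=E_{s_q}$. The element $\alpha_q$ fixes each half-edge of $E$, so $HE=\La_2E$ consists of walls of type $s_q$. It also centralises $(\La_0)_E=W_{\lk(s_q)}\rtimes A_0$, so $H_E=(\La_2)_E\times\langle\alpha_q\rangle$. The vertices of $E$ lie in $Y$. By Lemma~\ref{l:congruence}(a) and $A$--invariance of $Y$, no $H$--translate of $P$ has a vertex in $Y$. Thus (P1) holds for $P$ and $E$ together. Finally, choose $u$ with $m_{s_qu}=\infty$, and $n\geq1$ with $\delta=(s_qu)^n\in\La_2$. Since $|S|\geq3$ we have $\langle s_q,u\rangle\subset Y$, and so $\phi_P^H(\delta)=0<\phi^H_E(\delta)$. As $\phi_P^H\neq0$, this gives (P2).
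\end{proof}

We will use two kinds of matching. Let $Z$ be a finite abelian group. Plain ports of pieces $H\times Z$ and $H'\times Z$ differ by an element of $W$. Conjugation by this element, together with the identity on $Z$, is a \emph{plain matching}.

For the second kind, let $V_{q,n}$ be the group of $n$--periodic functions $\Z\to\Z/q\Z$, and let $Z_{q,n}$ be the subgroup of functions vanishing at $0$, of order $q^{n-1}$. Identify $\alpha_q$ with the constant function $1$. In a piece $\Theta_q\times Z_{q,n}\times Z$, the special port $E$ then has stabiliser
\[ (\La_2)_E\times V_{q,n}\times Z, \]
and the last two factors fix the vertices of $E$. The \emph{shift matching} from $E$ to itself has $g_E=1$, with $\theta_E$ translating functions in $V_{q,n}$ by $1$ and fixing the other factors. A function all of whose translates vanish at $0$ is zero. Hence:
\begin{equation}\label{e:shift}
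\text{if }C\subset Z_{q,n}\times Z\text{ and }\theta_E(C)\subset C,\text{ then }C\subset Z.
\end{equation}

\subsection{Nonuniform lattices}

Fix $v>0$ and $\lambda\in(1,p)$, and put $v_0=p\vol(\Theta_p)$. Choose $n_0\geq1$ so large that $\sum_{n\geq n_0}\lceil\lambda^n\rceil p^{-n}<v/v_0$. Expanding the difference in base $p$, we obtain integers $a_n\geq\lceil\lambda^n\rceil\geq2$, for $n\geq n_0$, with
\[ v=v_0\sum_{n\geq n_0}a_np^{-n}\qquad\text{and}\qquad a_n<\lceil\lambda^n\rceil+p\ \text{ for }n>n_0. \]
At \emph{level} $n$ take $a_n$ copies of $\Theta_p\times Z_{p,n}$, each of volume $v_0p^{-n}$. Keep all the plain ports, one special port at each level, and a second special port at level $n_0$. Match this second port to itself by the shift.

Since $V_{p,n-1}\cong Z_{p,n}$, and the special port of $\Theta_p$ has type $s$, the special port at level $n-1$ can be matched to and from the plain ports at level $n$. For each $n\geq n_0$, arrange in one cycle the plain ports at level $n$ and, if $n>n_0$, the special port at level $n-1$. The graph $D$ is connected, and $\pi_1(D)$ has infinite rank.

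Let $\G$ be given by Proposition~\ref{p:glue}. By part (c) and~\eqref{e:shift}, applied to the piece with the shift, $\G$ acts faithfully. By parts (a) and (b), it is a nonuniform lattice of covolume $v$ which is not finitely generated.

For $x>0$, let $m_\G(x)$ be the sum of $1/|\G_w|$ over the vertex orbits with $|\G_w|\geq x$. If $\G'\leq\G$ has finite index $d$, then
\[ d\,m_\G(dx)\leq m_{\G'}(x)\leq d\,m_\G(x). \]
So $\lim_{x\to\infty}\log m_\G(x)/\log x$, when it exists, is invariant under conjugacy and commensurability. The vertex stabilisers at level $n$ have order between $p^{n-1}$ and $|A|p^{n-1}$. Hence $m_\G(p^n)$ is within a bounded factor of $(\lambda/p)^n$, and the limit is $\log_p\lambda-1$. Distinct values of $\lambda$ thus give incommensurable lattices. This proves Theorem~\ref{t:main}(2) in the irreducible case.

\subsection{Uniform lattices}

\begin{proposition}\label{p:uniform}
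For each $n\geq1$, there is a uniform lattice of covolume $1/(|A|N^n)$ which surjects onto $\Z$.
\end{proposition}

\begin{proof}
Put $Q=\La/\La_2$, and let $p^e$ be the largest power of $p$ dividing $|Q|$. For each prime $\ell\neq p$, let $H_\ell\leq\La$ be the preimage of a Sylow $\ell$--subgroup of $Q$. The indices $[\La:H_\ell]$ have greatest common divisor $p^e$. So every sufficiently large multiple of $p^e$ is a sum of such indices, with repetitions allowed.

Put $Z=\prod_qZ_{q,m}$, where $q$ runs over the $\nu$ primes dividing $N$. For $m$ large, $|Z|/N^n-\nu|Q|$ is a large integer multiple of $p^e$. Since $[\La:\Theta_q]=|Q|/q$, there is therefore a finite list of groups $H$, consisting of $q$ copies of each $\Theta_q$ and some copies of the groups $H_\ell$, with
\[ \sum_H[\La:H]=|Z|/N^n. \]
Take the pieces $H\times Z$ provided by Proposition~\ref{p:pieces}. Arrange all their plain ports in one cycle, with plain matchings, and match each special port to itself by the shift. The group $\G$ given by Proposition~\ref{p:glue} has finitely many vertex orbits, surjects onto $\Z$, and has
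\[ \vol(\G)=\sum_H\frac{[\La:H]}{|A||Z|}=\frac1{|A|N^n}. \]
Suppose its action is not faithful. Going around the cycle of plain ports, we see that the sets $C_i$ of Proposition~\ref{p:glue}(c) are all equal to one nonempty set $C\subset Z-\{1\}$. By~\eqref{e:shift}, the elements of $C$ have trivial component in $Z_{q,m}$ for every $q$. This is a contradiction.
\end{proof}

To obtain an ascending chain, let $n$ run over the powers of $2$. Apply Proposition~\ref{p:glue} to the single piece $\Theta_p\times Z_{p,n}$, keeping only its special port, with the shift matching. By~\eqref{e:shift}, this gives a uniform lattice $\G_n$ of covolume $p^{1-n}\vol(\Theta_p)$. Write $F_n$ and $\Omega_n$ for the group and set in the proof of that proposition.

The inclusions $V_{p,n}\subset V_{p,2n}$ commute with the shift, fix $\alpha_p$, and take $Z_{p,n}$ into $Z_{p,2n}$. They therefore induce homomorphisms $F_n\to F_{2n}$, and equivariant maps $\Omega_n\to\Omega_{2n}$ which commute with $\tau$ and restrict to isomorphisms on the copies of $X$. The choice of labellings in the proof did not use finiteness of the kernels. So we may make this choice for $\Theta_p\times\bigcup_nZ_{p,n}$, and pull the labellings back to each $\Omega_n$. The maps $\Omega_n\to\Omega_{2n}$ then preserve the action $*$ and the local actions. With $\omega_0=[1,1]$ in Lemma~\ref{l:lift}, a lift to $X$ of an element of $F_n$ is also a lift of its image in $F_{2n}$. Thus $\G_n\leq\G_{2n}$ as subgroups of $G$, and the inclusion is strict because the covolumes differ. This proves Theorem~\ref{t:main}(3) in the irreducible case.

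\subsection{The general case}\label{ss:general}

Now let $(W,S)$ be arbitrary, with $N>1$. Write $W=\prod_iW_i^{n_i}$, where the $W_i$ are pairwise nonisomorphic irreducible Coxeter systems, with associated groups $A_i$ and integers $N_i$. Then $X$ is the product of the Davis complexes of the factors, and
\[ A=\prod_iA_i\wr\operatorname{Sym}(n_i),\qquad N=\prod_iN_i^{n_i}. \]
The second formula holds because $U_s$ fixes the generators of every factor not containing $s$. In particular, $W=W'\times W''$, where $W'$ is an irreducible factor whose Davis complex has nondiscrete automorphism group. If $\G$ is a lattice for $W'$, then $\G\times W''$ is a lattice in $G$ with the same vertex orbits and stabilisers. So parts (2) and (3) of Theorem~\ref{t:main} follow from the irreducible case.

For part (1), fix $n\geq1$. If $N_i>1$, let $\G_i$ be the lattice of covolume $1/(|A_i|N_i^n)$ from Proposition~\ref{p:uniform}. If $N_i=1$, let $\G_i=W_i\rtimes A_i$. Then $\prod_i\G_i\wr\operatorname{Sym}(n_i)$ is a uniform lattice in $G$, of covolume
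\[ \prod_i\frac{1}{n_i!\,(|A_i|N_i^n)^{n_i}}=\frac1{|A|N^n}. \]
It surjects onto $\Z$, since some $\G_i$ does. So it has a subgroup of index $a$ for every $a\geq1$, and this subgroup has covolume $a/(|A|N^n)$. By Lemma~\ref{l:upper} there are no other uniform covolumes. This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{BK} H. Bass and R. Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. 3 (1990), 843--902.

\bibitem{BL} H. Bass and A. Lubotzky, \emph{Tree Lattices}, Progress in Mathematics 176, Birkh\"auser, 2001.

\bibitem{D} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{FH} B. Farb and G. C. Hruska, \emph{Commensurability invariants for nonuniform tree lattices}, Israel J. Math. 152 (2006), 125--142.

\bibitem{FHT} B. Farb, G. C. Hruska and A. Thomas, \emph{Problems on automorphism groups of nonpositively curved polyhedral complexes and their lattices}, arXiv:0803.2484.

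\bibitem{H1} F. Haglund, \emph{R\'eseaux de Coxeter--Davis et commensurateurs}, Ann. Inst. Fourier 48 (1998), 649--666.

\bibitem{H2} F. Haglund, \emph{Existence, unicit\'e et homog\'en\'eit\'e de certains immeubles hyperboliques}, Math. Z. 242 (2002), 97--148.

\bibitem{HP} F. Haglund and F. Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998), 181--248.

\bibitem{R} G. Rosenberg, \emph{Towers and covolumes of tree lattices}, Ph.D. thesis, Columbia University, 2001.

\bibitem{Sc} D. Sercombe, \emph{A family of uniform lattices acting on a Davis complex with a non-discrete set of covolumes}, arXiv:1511.09286.

\bibitem{Se1} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Studies 70, Princeton University Press, 1971.

\bibitem{Se2} J.-P. Serre, \emph{Trees}, Springer, 1980.

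\bibitem{T1} A. Thomas, \emph{Covolumes of uniform lattices acting on polyhedral complexes}, arXiv:math/0502258.

\bibitem{T2} A. Thomas, \emph{Lattices acting on right-angled buildings}, Algebr. Geom. Topol. 6 (2006), 1215--1238.

\bibitem{T3} A. Thomas, \emph{On the set of covolumes of lattices for Fuchsian buildings}, C. R. Acad. Sci. Paris, Ser. I 344 (2007), 215--218.

\bibitem{T4} A. Thomas, \emph{Existence, covolumes and infinite generation of lattices for Davis complexes}, Groups Geom. Dyn. 6 (2012), 765--801.

\bibitem{W} G. White, \emph{Automorphisms of geometric structures associated to Coxeter groups}, arXiv:1202.6441.

\end{thebibliography}

\end{document}
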